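\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand\K{\mathbb{K}}
\newcommand\R{\mathbb{R}}
\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}
\newcommand\F{\mathcal{F}}
\newcommand\G{\mathcal{G}}
\newcommand\cN{\mathcal{N}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fp{\mathfrak{p}}
\newcommand\dd{\mathrm{d}}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\sgn{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Power ideals, arrangements, and resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Postnikov and Shapiro (2004) attached two ideals to a graph $G$: the monomial
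parking function ideal $M_G$ and an ideal $J_G$ generated by powers of linear
forms. Dochtermann and Sanyal obtained the minimal free resolution of $M_G$ by
labeling a bounded complex of the graphical arrangement with monomials. We
extend their theorem to polynomial labels on arbitrary arrangements, with a
necessary and sufficient condition for the result to be a minimal resolution
of the same shape. Using iterated residues we verify this condition for powers
of linear forms. This gives the minimal free resolution of every central
zonotopal algebra and proves the conjecture of Postnikov and Shapiro that
$M_G$ and $J_G$ have the same graded Betti numbers. The result holds whenever
the characteristic is zero or at least the number of edges, and this bound is
sharp. We also show that the conjecture is false for general deformations of
$M_G$, and that for directed graphs $M_G$ need not have a minimal cellular
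resolution.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a connected graph with vertex set $[n+1]$ and edge set $E$, and let
$R=\K[x_1,\dots,x_n]$. Postnikov and Shapiro~\cite{PS} studied two ideals of
$R$ with one generator for each cut of $G$. The \emph{parking function ideal}
$M_G$ is generated by monomials and is an initial ideal of the lattice ideal
of the Laplacian. The \emph{power ideal} $J_G$ is generated by powers of
linear forms of the same degrees. It is the graphical case of an ideal $J_\A$
defined for every hyperplane arrangement $\A$, whose quotient is the
\emph{central zonotopal algebra} of $\A$; see~\cite{AP,HR}.

The syzygies of $M_G$ are well understood. Dochtermann and
Sanyal~\cite[Thm.~6.5]{DS} proved that its minimal free resolution is
supported on $\B_G$, the complex of bounded cells in an affine slice of the
graphical arrangement. Algebraic constructions were found independently
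in~\cite{MSW} and~\cite{MoSh1}. Mohammadi and Shokrieh~\cite{MoSh2} then used
initial ideals and regular sequences to show that $M_G$ shares its Betti table
with the lattice ideal, the graphic Lawrence ideal, and the matroid and
oriented matroid ideals resolved in~\cite{NPS}.

Much less is known about $J_G$. In characteristic zero, Postnikov and Shapiro
proved that $M_G$ and $J_G$ have the same Hilbert series, and they conjectured
that the graded Betti numbers agree as well~\cite[Sect.~6]{PS}. As they point
out, the generators of $M_G$ are in general not leading terms of those of
$J_G$ for any term order. Following work of Schenck~\cite{Sch},
Shan~\cite{Shan} proved the conjecture for a two-parameter family of complete
multigraphs on four vertices. To our knowledge it has remained open even for
complete graphs. For recent geometric work on zonotopal algebras we refer
to~\cite{CL,CP}; the resolution in~\cite{CP} is of a different object, the
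Schubert variety of $\A$.

In this paper we extend the theorem of Dochtermann and Sanyal from monomial to
polynomial labels. To a labeling of the lines of an arrangement we associate a
complex $\F$, and we determine when it is a minimal resolution of the expected
shape (Theorem~\ref{thm:criterion}). For the generators of $M_G$ we recover the
cellular resolution on $\B_G$. Our main result (Theorem~\ref{thm:main}) is that
for powers of linear forms $\F$ is the minimal free resolution of $R/J_\A$, for
every arrangement $\A$ over a field whose characteristic is zero or at least
the number of hyperplanes, counted with multiplicity. In particular
\[
 \beta_{i,j}(R/J_G)\ =\ \beta_{i,j}(R/M_G)\qquad\text{for all $G$ and all $i,j$}
\]
over such fields (Corollary~\ref{cor:PS}). Both resolutions are subcomplexes of
the cellular chain complex of $\B_G$ with coefficients in $R$, with one
generator for each cell. For $M_G$ the generator is a monomial multiple of the
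cell. For $J_G$ it is a chain whose coefficients are iterated residues.

In Section~\ref{sec:sharp} we show that the natural strengthenings of these
statements are false. The bound on the characteristic cannot be lowered. The
conjecture in~\cite{PS} was posed more generally, for all deformations of a
monotone monomial ideal that preserve the dimension of the quotient, and in
this form it fails already for a graph on four vertices. Finally, for a
directed graph $M_G$ may have no minimal cellular resolution, which answers a
question of~\cite[Sect.~7.2]{DS} as far as minimal resolutions are concerned.

\section{Graphs, arrangements, and power ideals}\label{sec:graphs}

Let $V$ be an $n$-dimensional vector space over a field $\K$. By an
\emph{arrangement} $\A$ we mean a finite family $(\ell_e)_{e\in E}$ of nonzero
linear forms that span $V^*$. Proportional forms are allowed. A \emph{flat} is
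an intersection of some of the hyperplanes $\ker\ell_e$, and a \emph{line} is a
flat of dimension one. Both $0$ and $V$ are flats, and every flat is spanned by
the lines it contains. For a flat $X$ we put
\[
 E_X=\{e\in E:\ell_e|_X\neq0\},\qquad \rho(X)=|E_X|,\qquad
 X_A=X\cap\bigcap_{e\in A}\ker\ell_e\quad(A\subseteq E_X).
\]
If $Y\subsetneq X$ are flats, then $E_Y\subsetneq E_X$. Choose a vector $h_L$
spanning each line $L$. The \emph{power ideal} of $\A$ is
\[
 J_\A\ =\ \langle\, h_L^{\rho(L)} : L\text{ a line}\,\rangle\ \subseteq\ \Sym V .
\]

Now let $G$ be a connected graph on $[n+1]$, with parallel edges allowed but
without loops. We call $n+1$ the \emph{sink}. The \emph{graphical arrangement}
$\A_G$ in $V=\{v\in\K^{n+1}:v_{n+1}=0\}$ has a form $\ell_{ij}(v)=v_i-v_j$ for
each edge $ij$ with $i<j$. We write $x_1,\dots,x_n$ for the standard basis of
$V$, so that $\Sym V=\K[x_1,\dots,x_n]$. Over any field, the flats $X$ of
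dimension $r$ correspond to the partitions of $[n+1]$ into $r+1$ connected
\emph{blocks}, and $E_X$ is the edge set of the graph $G/X$ obtained by
contracting the blocks.

For $\emptyset\ne I\subseteq[n]$, the \emph{cut} of $I$ is the set of edges with
exactly one end in $I$. Let $\delta(I)$ be its size and let $d_I(i)$ be the
number of its edges at $i\in I$. Put
\[
 h_I=\sum_{i\in I}x_i,\qquad m_I=\prod_{i\in I}x_i^{d_I(i)},\qquad
 p_I=h_I^{\delta(I)} .
\]
The ideal $M_G$ is generated by all $m_I$, and $J_G$ by all $p_I$. Call $I$ a
\emph{bond} if $I$ and $[n+1]\setminus I$ both induce connected subgraphs. The
lines of $\A_G$ are the subspaces $\K h_I$ for bonds $I$, and
$\rho(\K h_I)=\delta(I)$. The following observation shows in particular that
$J_G=J_{\A_G}$.

\begin{lemma}\label{lem:bonds}
If $h_I$ lies in the flat $X$, then $m_I$ lies in the ideal generated by the
$m_{I'}$ for bonds $I'$ with $h_{I'}\in X$. The same holds with $p$ in place
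of $m$.
\end{lemma}

\begin{proof}
We use induction on $\delta(I)$. If $I$ is disconnected, write
$I=I_1\uplus I_2$ with no edges between the two nonempty parts. If instead the
complement of $I$ is disconnected, let $I_2$ be one of its components that
avoids the sink and put $I_1=I\cup I_2$. In both cases the cut of $I$ is the
disjoint union of the nonempty cuts of $I_1$ and $I_2$, so
$h_{I_1},h_{I_2}\in X$. Moreover $m_{I_1}$ divides $m_I$. Since
$h_I=h_{I_1}\pm h_{I_2}$, the binomial theorem gives
$p_I\in\langle p_{I_1},p_{I_2}\rangle$.
\end{proof}

\begin{example}[Running example]
Let $G$ be the $4$-cycle with edges $12,23,34,14$ in which the edge $12$ is
doubled. Then
\begin{align*}
 M_G&=\langle x_1x_2,\ x_3^2,\ x_1x_3,\ x_1^3,\ x_2^3,\ x_2^2x_3\rangle,\\
 J_G&=\langle (x_1+x_2)^2,\ x_3^2,\ (x_1+x_2+x_3)^2,\ x_1^3,\ x_2^3,\
 (x_2+x_3)^3\rangle .
\end{align*}
The quotient by $M_G$ has Hilbert function $(1,3,3)$.
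\end{example}

\section{Flags and M\"obius numbers}\label{sec:flags}

In this section we describe a complex of vector spaces that plays the role of
the chain complex of $\B_G$ for an arbitrary arrangement. It is the Whitney
complex of the poset of flats, and its properties are
classical~\cite{Bac,Bjo}. We include the short proofs, since we need the
method again later.

A \emph{flag} of an $r$-dimensional flat $X$ is a chain of flats
$0=X_0\subset X_1\subset\dots\subset X_r=X$ with $\dim X_i=i$. Let $\Lambda_X$
be the space of $\K$-valued functions $c$ on the flags of $X$ such that, for
every flag and every $0<i<r$,
\begin{equation}\label{eq:sum}
 \sum_{X_{i-1}\subsetneq Y\subsetneq X_{i+1}}
 c(X_0,\dots,X_{i-1},Y,X_{i+1},\dots,X_r)\ =\ 0 .
\end{equation}
Thus $\Lambda_X=\K$ for $r\le1$. For a flat $Y\subset X$ of dimension $r-1$,
restriction to the flags through $Y$ is a map $\Lambda_X\to\Lambda_Y$. The sum
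$\partial$ of these maps makes $\Lambda=\bigoplus_X\Lambda_X$ a chain complex,
with $\Lambda_X$ in homological degree $\dim X$.

We say that a chain complex $C=\bigoplus_XC_X$ is \emph{indexed by flats} if
$C_X$ lies in homological degree $\dim X$ and
$\partial C_X\subseteq\bigoplus_{Y\subsetneq X}C_Y$. It has subcomplexes
$C_{\le X}$ and $C_{<X}$, the sums over $Y\subseteq X$ and over
$Y\subsetneq X$. By construction, for $r\geq 1$ the map $\partial$ identifies
$\Lambda_X$ with the space of $(r-1)$-cycles of $\Lambda_{<X}$.

\begin{lemma}\label{lem:MV}
Let $C$ be indexed by flats and let $X\neq0$. Suppose that for each
$Y\subsetneq X$ the complex $C_{\le Y}$ has homology only in degree zero, and
call this homology $N_Y$. Then $H_j(C_{<X})\cong H_j(\cN)$ for all $j$, where
\[
 \cN_j\ =\ \bigoplus_{A\subseteq E_X,\ |A|=j+1}N_{X_A}\qquad(j\ge0)
\]
and the differential is the alternating sum of the natural maps
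$N_{X_A}\to N_{X_{A\setminus a}}$.
\end{lemma}

\begin{proof}
Consider the Mayer--Vietoris double complex
$\bigoplus_{\emptyset\neq A\subseteq E_X}C_{\le X_A}$. Its homology with respect
to $\partial$ is $\cN$. For $Y\subsetneq X$, the summand $C_Y$ occurs exactly
for the nonempty subsets $A$ of the nonempty set $E_X\setminus E_Y$. These are
the faces of a simplex, so the homology in the other direction is $C_{<X}$.
\end{proof}

\begin{prop}\label{prop:whitney}
For $X\ne0$ the complex $\Lambda_{\le X}$ is exact. The number
$\mu_X:=\dim\Lambda_X$ equals $|\mu(0,X)|$, where $\mu$ is the M\"obius function
of the flats ordered by inclusion. The polynomial
\[
 \kappa_X(t)\ =\ \sum_{Y\subseteq X}(-1)^{\dim Y}\mu_Y\,t^{\rho(Y)}
\]
vanishes to order exactly $\dim X$ at $t=1$.
\end{prop}

\begin{proof}
Let $r=\dim X$. By induction, Lemma~\ref{lem:MV} applies with $N_0=\K$ and
$N_Y=0$ for $Y\neq0$. Since $X_A=0$ forces $|A|\ge r$, the complex
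$\Lambda_{<X}$ is exact in degrees below $r-1$. Hence $\Lambda_{\le X}$ is
exact. Its Euler characteristic gives
$\sum_{Y\subseteq X}(-1)^{\dim Y}\mu_Y=0$, which is the M\"obius recursion.
Finally, substitute
$t^{\rho(Y)}=\sum_{A\subseteq E_X\setminus E_Y}(1-t)^{|A|}t^{\rho(X)-|A|}$ and
sum over $Y\subseteq X_A$ first. The result is
\[
 \kappa_X(t)\ =\ \sum_{A\subseteq E_X,\ X_A=0}(1-t)^{|A|}\,t^{\rho(X)-|A|},
\]
and the smallest sets in this sum have size $r$.
\end{proof}

For a graph $G$, intersect the real arrangement $\A_G$ with the affine
hyperplane $U=\{v_1+\dots+v_n=1\}$. The bounded cells form the polyhedral
complex $\B_G$ of~\cite{DS}. Its vertices are the points $h_I/|I|$ for bonds
$I$. The linear span of an $(r-1)$-cell is a flat of dimension $r$, and the
empty cell spans $0$.

\begin{prop}\label{prop:cells}
For $\A=\A_G$, the complex $\Lambda$ is isomorphic to the augmented cellular
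chain complex of $\B_G$ over $\K$. The classes $[C]$ of the oriented cells
spanning $X$ form a basis of $\Lambda_X$, and $[C]$ is supported on flags whose
line contains a vertex of $C$.
\end{prop}

\begin{proof}
Grouping the cells by their span makes the cellular chain complex indexed by
flats. For $X\ne0$, the cells contained in $X$ form the bounded complex of an
essential affine arrangement in $X\cap U$, which is
contractible~\cite[Thm.~4.5.7]{OM}. So the boundary map identifies the summand
of $X$ with the top cycles of the subcomplex strictly below $X$. The same is
true of $\Lambda$, and the isomorphism is obtained by induction on $\dim X$. The
value of $[C]$ on a flag is computed by iterated boundaries, which gives the
last claim.
\end{proof}

\section{Resolutions with polynomial labels}\label{sec:labels}

Let $R$ be a standard graded polynomial ring over $\K$, with fraction field
$Q$. A \emph{labeling} of $\A$ assigns to each line $L$ a nonzero homogeneous
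polynomial $f_L\in R$ of degree $\rho(L)$. We put
$\fa_X=\langle f_L:L\subseteq X\rangle$. Let $F_0=R$, and for $X\neq 0$ let
\[
 F_X\ =\ \{\,c\in R\otimes\Lambda_X\ :\ f_{X_1}\text{ divides }
 c(X_0,X_1,\dots,X_r)\text{ for every flag of }X\,\}.
\]
This divisibility condition takes the place of the least common multiple in a
cellular resolution~\cite{BS}. The sum $\F=\bigoplus_XF_X$ is a graded
subcomplex of $R\otimes\Lambda$. It is immediate that
$Q\otimes_R\F=Q\otimes\Lambda$ and $H_0(\F_{\le X})=R/\fa_X$. For
$r=\dim X\ge2$, the map $\partial$ identifies $F_X$ with the $(r-1)$-cycles of
$\F_{<X}$.

Given a flat $X$ and a prime $\fp\subset R$, call a set $A\subseteq E_X$
\emph{singular} if $\fa_{X_A}\subseteq\fp$. Supersets of singular sets are
singular. Let $S_j(X,\fp)$ be the $\K$-vector space with basis the singular
sets of size $j$. The simplicial boundary, with nonsingular terms omitted, maps
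$S_{j+1}(X,\fp)$ to $S_j(X,\fp)$. We consider two conditions on a labeling.
\begin{itemize}
\item[(A)] For every flat $X$, the elements of degree $\rho(X)$ in $F_X$ span
$Q\otimes\Lambda_X$ over $Q$.
\item[(B)] For every flat $X$ of dimension $r$ and every prime $\fp$ of height
$k$ with $0<k<r$, the map $S_{r-k+1}(X,\fp)\to S_{r-k}(X,\fp)$ is surjective.
\end{itemize}

\begin{thm}\label{thm:criterion}
A labeling satisfies {\rm(A)} and {\rm(B)} if and only if, for every flat $X$,
\begin{equation}\label{eq:res}
 F_X\cong R(-\rho(X))^{\mu_X}\quad\text{and}\quad
 \F_{\le X}\text{ is a minimal free resolution of }R/\fa_X .
\end{equation}
\end{thm}

\begin{proof}
If~\eqref{eq:res} holds for all flats contained in $Y$, then $\kappa_Y$ is the
numerator of the Hilbert series of $R/\fa_Y$. In that case $\fa_Y$ has height
$\dim Y$ by Proposition~\ref{prop:whitney}.

We begin with a local computation. Let $\dim X=r\ge2$, assume~\eqref{eq:res} for
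all flats properly contained in $X$, and let $\fp$ have height $k$ with
$0<k<r$. Lemma~\ref{lem:MV} applies to $\F$ with $N_Y=R/\fa_Y$. A nonempty
singular set $A$ satisfies $k\ge\dim X_A\ge r-|A|$, so $(\cN_j)_\fp=0$ for
$j<r-k-1$. Therefore
\begin{equation}\label{eq:low}
 H_j(\F_{<X})_\fp=0\qquad\text{for }j<r-k-1,
\end{equation}
and $H_{r-k-1}(\F_{<X})_\fp$ is the cokernel of
$(\cN_{r-k})_\fp\to(\cN_{r-k-1})_\fp$. After tensoring with the residue field of
$\fp$, this map becomes a scalar extension of the map in (B). By Nakayama's
lemma,
\begin{equation}\label{eq:edge}
 H_{r-k-1}(\F_{<X})_\fp=0\quad\Longleftrightarrow\quad
 \text{(B) holds for $X$ and $\fp$}.
\end{equation}

Now assume (A) and (B). We prove~\eqref{eq:res} by induction on $r=\dim X$, the
cases $r\le1$ being clear. By (A) there are $\mu_X$ elements of degree $\rho(X)$
in $F_X$ that are linearly independent over $R$. Let $F'$ be the free module
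they generate, and let $\G=F'\oplus\F_{<X}\subseteq\F_{\le X}$. This is a
complex of graded free modules of length $r$, and
$Q\otimes_R\G=Q\otimes\Lambda_{\le X}$ is exact. In degrees $j\le r-2$ it has
the same homology as $\F_{<X}$. Together with~\eqref{eq:low}
and~\eqref{eq:edge}, this shows that $H_j(\G)$ vanishes at all primes of height
less than $r-j$. Hence $\Ext^i_R(H_j(\G),R)=0$ for $i+j<r$. The spectral
sequence
\[
 \Ext^i_R(H_j(\G),R)\ \Longrightarrow\ H^{i+j}(\Hom_R(\G,R))
\]
shows that $\Hom_R(\G,R)$ has cohomology only in degree $r$. It is thus a free
resolution of a graded module $\Omega$.

The Hilbert series of $\Omega$ is $(-1)^r\kappa_X(t^{-1})/(1-t)^{\dim R}$. By
Proposition~\ref{prop:whitney}, the support of $\Omega$ has codimension $r$.
Dualizing again, we get
\[
 H_j(\G)\ =\ \Ext_R^{r-j}(\Omega,R)\ =\ 0\qquad\text{for }j>0 .
\]
In particular $\partial F'$ contains all $(r-1)$-cycles of $\F_{<X}$, so
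$F'=F_X$ and $\G=\F_{\le X}$. The resolution is minimal because
$\rho(Z)<\rho(Y)$ whenever $Z\subsetneq Y$.

Conversely, assume~\eqref{eq:res} for all flats. Then (A) holds because $F_X$ is
generated in degree $\rho(X)$. The module
$H_{r-k-1}(\F_{<X})=H_{r-k-1}(\F_{\le X})$ is zero for $k<r-1$. For $k=r-1$ it
is $R/\fa_X$, which vanishes at $\fp$ since $\fa_X$ has height $r$. So (B)
follows from~\eqref{eq:edge}.
\end{proof}

\section{Residues and logarithmic forms}\label{sec:residues}

In this section $R=\Sym V$, and we construct the chains needed for condition
(A). The tools are iterated residues and partial fractions, as developed for
arrangements by Szenes~\cite{Sze} and by Brion and Vergne~\cite{BV}. Residues
of the same kind compute the polynomial pieces of multivariate
splines~\cite{DP}.

Fix a flat $X$ of dimension $r\ge1$ and regard the $\ell_e$, $e\in E_X$, as forms
on $X$. For each flag choose a basis $u_1,\dots,u_r$ of $X$ such that
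$u_1,\dots,u_i$ span $X_i$, and let $z_1,\dots,z_r$ be the dual coordinates. If
$j=j(e)$ is the least index with $\ell_e(u_j)\neq0$, then
\[
 \ell_e\ =\ c_jz_j\Bigl(1+\sum_{k>j}c_k\frac{z_k}{z_j}\Bigr),\qquad c_j\neq0 .
\]
The expansion of $1/\ell_e$ in the field $\K((z_1))\cdots((z_r))$ is the
corresponding geometric series. The \emph{residue} of a rational form
$\phi\,\dd z_1\wedge\dots\wedge\dd z_r$ at the flag is the coefficient of
$(z_1\cdots z_r)^{-1}$ in the expansion of $\phi$. In this way a rational
$r$-form $\eta$ defines a function $\Res\eta$ on the flags of $X$. If $\eta$ is
exact, then $\Res\eta=0$.

For an $r$-tuple $B=(b_1,\dots,b_r)$ in $E_X$ put
\[
 \omega_B=\frac{\dd\ell_{b_1}}{\ell_{b_1}}\wedge\dots\wedge
 \frac{\dd\ell_{b_r}}{\ell_{b_r}},\qquad \gamma_B=\Res\omega_B .
\]
We call $B$ a \emph{basis} if the $\ell_{b_i}$ form a basis of $X^*$, and then
$v_1,\dots,v_r\in X$ denotes the dual basis. Otherwise $\omega_B=0$. The next
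lemma identifies the $\gamma_B$ with the cycles of Bj\"orner~\cite{Bjo}.

\begin{lemma}\label{lem:gamma}
The functions $\gamma_B$ lie in $\Lambda_X$ and span it.
\end{lemma}

\begin{proof}
Fix a basis $B$ and a flag. The expansion of $1/\prod_{b\in B}\ell_b$ begins with
a multiple of $\prod_b z_{j(b)}^{-1}$. This monomial has degree at least
$-(r-i)$ in $z_{i+1},\dots,z_r$, because at most $r-i$ independent forms vanish
on $X_i$. Multiplying by $z_k/z_j$ with $k>j$ lowers none of these degrees and
raises at least one. So $(z_1\cdots z_r)^{-1}$ can occur only as the first
monomial, and it does so exactly when $b\mapsto j(b)$ is a bijection. It
follows that, for each permutation $\pi$, the function $\gamma_B$ takes the value
$\sgn\pi$ on the flag with $X_i$ spanned by $v_{\pi(1)},\dots,v_{\pi(i)}$, and
that it vanishes on all other flags. The nonzero terms of~\eqref{eq:sum} cancel
in pairs, so $\gamma_B\in\Lambda_X$.

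We prove spanning for all arrangements by induction on $r$, the case $r=1$ being
clear. Let $c\in\Lambda_X$, fix $o\in E_X$, and put $H=X\cap\ker\ell_o$. For a
line $L\subset X$ not in $H$, the forms indexed by $E_X\setminus E_L$ define an
arrangement in $X/L$ whose flags are the flags of $X$ through $L$. By induction
the restriction of $c$ to these flags is a combination of functions
$\gamma_{B'}$. The function $\gamma_{(o,B')}$ restricts to $\gamma_{B'}$, and the
other flags in its support have $X_1\subseteq H$. After subtracting such
functions we may assume that $c$ vanishes whenever $X_1\not\subseteq H$.

For any other flag let $i\ge1$ be maximal with $X_i\subseteq H$. Then
$X_i=X_{i+1}\cap H$, so~\eqref{eq:sum} expresses the value of $c$ through its
values on flags with a smaller such index. By induction on $i$ we get $c=0$.
\end{proof}

Let $\xi=\sum_iz_i\otimes u_i$. This is a linear function on $X$ with
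coefficients in $R$, and it does not depend on the basis. Let $D_e$ be the
$\K$-linear derivation of $R$ with $D_e(v)=\ell_e(v)$ for $v\in V$. Acting on
coefficients, it satisfies $D_e\xi=\ell_e$. For a set $P\subseteq E_X$ of size
$m$ such that $m!\neq0$ in $\K$, write $\ell_P=\prod_{e\in P}\ell_e$ and define
\[
 T^P_B\ =\ \Res\Bigl(\frac{\xi^m}{m!}\cdot\frac{\omega_B}{\ell_P}\Bigr),
\]
where $\Res$ is extended $R$-linearly. The values of $T_B^P$ lie in
$\Sym^mX\subseteq R$. The following lemma is the heart of the construction.

\begin{lemma}\label{lem:T}
Let $P$ be as above and let $B$ range over the bases.
\begin{enumerate}
\item $T_B^P\in R\otimes\Lambda_X$.
\item The value of $T^P_B$ on a flag with line $L$ is divisible by
$h_L^{\,|P\cap E_L|+|B\cap E_L|-1}$.
\item $\bigl(\prod_{e\in P}D_e\bigr)T^P_B=\gamma_B$.
\item For fixed $P$, the $T^P_B$ span $Q\otimes\Lambda_X$ over $Q$.
\end{enumerate}
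\end{lemma}

\begin{proof}
(1) Order $E_X$, and consider a fraction $1/(\ell_{e_1}\cdots\ell_{e_{m+r}})$
whose factors span $X^*$. If the distinct indices do not form a basis, they
contain a minimal dependent set. Let $e$ be its largest element, and multiply
the fraction by $1=\sum_a\lambda_a\ell_a/\ell_e$, where $a$ runs over the other
elements of that set. In each resulting fraction one index has increased, and
the factors still span $X^*$. So the process ends with fractions whose distinct
indices form a basis.

Applying this to $1/(\ell_P\prod_{b\in B}\ell_b)$, we write
$\xi^m\omega_B/\ell_P$ as an $R$-linear combination of forms
$\ell_{b'_1}^{a_1}\cdots\ell_{b'_r}^{a_r}\,\omega_{B'}$ with $B'$ a basis and
$|a_i|\le m$. If some $a_i\neq0$, then $a_i$ is invertible in $\K$ and the form
is exact. Otherwise its residue is $\gamma_{B'}\in\Lambda_X$.

(2) If $e\in E_L$, every term of $1/\ell_e$ has degree at most $-1$ in $z_1$. The
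other forms do not involve $z_1$. Hence a term $z^au^a$ of $\xi^m$ contributes
to the residue only if $a_1-|P\cap E_L|-|B\cap E_L|\ge-1$. The claim follows
since $u_1$ spans $L$.

(3) This holds because $\prod_{e\in P}D_e$ maps $\xi^m/m!$ to $\ell_P$.

(4) By Lemma~\ref{lem:gamma} we may assume $m\ge1$. Let $W$ be the $Q$-span of
the $T^P_B$. We claim that $D_eW\subseteq W$ for all $e\in E_X$. Fix a basis $B$
and let $\omega'$ be the wedge product of the last $r-1$ factors of $\omega_B$.
Since $\xi=\sum_i\ell_{b_i}\otimes v_i$, we have
$\dd\xi\wedge\omega'=v_1\ell_{b_1}\omega_B$. Therefore
\[
 \dd\Bigl(\frac{\xi^m}{m!}\,\frac{\omega'}{\ell_P}\Bigr)\ =\
 v_1\,\frac{\ell_{b_1}\xi^{m-1}}{(m-1)!}\,\frac{\omega_B}{\ell_P}\ -\
 \sum_{e\in P}\frac{\xi^m}{m!}\,\frac{\omega_{(e,b_2,\dots,b_r)}}{\ell_P}.
\]
Taking residues gives
\begin{equation}\label{eq:ode}
 v_1\,D_{b_1}T^P_B\ =\ \sum_{e\in P}T^P_{(e,b_2,\dots,b_r)} .
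\end{equation}
Thus $D_{b_1}T^P_B\in W$, and reordering $B$ gives $D_{b_i}T_B^P\in W$ for all
$i$. On $\Sym X$, every $D_e$ is a $\K$-linear combination of the $D_{b_i}$. The
claim now follows from the Leibniz rule. By (3), the space $W$ contains every
$\gamma_B$, and Lemma~\ref{lem:gamma} finishes the proof.
\end{proof}

Equation~\eqref{eq:ode} is an algebraic form of the first-order system
satisfied by confluent hypergeometric integrals on an arrangement. Part (4) is
the analogue for residues of the nonvanishing of the determinants of such
integrals computed in~\cite{MTV}.

\section{Minimal resolutions from hyperplane arrangements}\label{sec:main}

We keep $R=\Sym V$ and apply Theorem~\ref{thm:criterion} to two labelings. The
\emph{power labeling} of an arrangement $\A$ is $f_L=h_L^{\rho(L)}$, and it has
$\fa_V=J_\A$. The \emph{monomial labeling} of $\A_G$ assigns $m_I$ to the line
$\K h_I$, and it has $\fa_V=M_G$ by Lemma~\ref{lem:bonds}.

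\begin{prop}\label{prop:power}
If the characteristic of $\K$ is zero or at least $|E|$, then the power labeling
satisfies {\rm(A)} and {\rm(B)}.
\end{prop}

\begin{proof}
For (A), let $X\ne0$, fix $o\in E_X$, and put $P=E_X\setminus o$. Since
$|P|<|E|$, Lemma~\ref{lem:T} applies. If $B$ is a basis and
$\ell_o=\sum_i\lambda_i\ell_{b_i}$ on $X$, then
$\omega_B=\sum_i(\lambda_i\ell_{b_i}/\ell_o)\,\omega_B$. The $i$th summand is
the form of the tuple obtained from $B$ by replacing $b_i$ with $o$. Hence, by
Lemma~\ref{lem:T}(4), the $T^P_B$ with $b_1=o$ already span
$Q\otimes\Lambda_X$. For these bases the exponent in Lemma~\ref{lem:T}(2) is
\[
 \rho(L)-1+|\{b_2,\dots,b_r\}\cap E_L| .
\]
This is at least $\rho(L)$ unless $L=\K v_1$, in which case it is $\rho(L)-1$.
So the chains $v_1T^P_B$ lie in $F_X$. They have degree $\rho(X)$, which proves
(A).

For (B), let $Z=\fp\cap V$, a subspace of dimension at most $k$. A set $A$ is
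singular if and only if $X_A\subseteq Z$. If $|A|=r-k$, then $\dim X_A\ge k$, so
$A$ is singular if and only if $X_A=Z$. Given such an $A$, choose $e\in E_X$ with
$\ell_e|_Z\ne0$, which is possible because $\dim Z=k>0$. The set $A\cup e$ is
singular. For $a\in A$, the flat of $(A\cup e)\setminus a$ lies in $\ker\ell_e$
and so differs from $Z$. Thus $A\cup e$ maps to $\pm A$.
\end{proof}

For a cell $C$ of $\B_G$ and a point $v$ in its relative interior, let $m_C$ be
the product of $x_i$ over all edges $ij$ with $v_i>v_j$. This is the label of
$C$ in~\cite[Prop.~6.3]{DS}.

\begin{prop}\label{prop:monomial}
Over every field, the monomial labeling satisfies {\rm(A)} and {\rm(B)}.
\end{prop}

\begin{proof}
If $C$ spans $X$, then $m_C$ has degree $\rho(X)$ and is divisible by the label
of every vertex of $C$. By Proposition~\ref{prop:cells}, the chains $m_C[C]$ lie
in $F_X$ and span $Q\otimes\Lambda_X$. This is (A).

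For (B), let $Z=\{i:x_i\in\fp\}$, so that $|Z|\le k$. For $A\subseteq E_X$, let
$K(A)$ be the block of $X_A$ that contains the sink. Suppose that $A$ is
singular of size $r-k$. Then $X_A$ has at least $k$ other blocks. Each such
block $I$ has $m_I\in\fp$ by Lemma~\ref{lem:bonds}, and so meets $Z$. It follows
that there are exactly $k$ of them, that $A$ is a forest in $G/X$, and that
\begin{equation}\label{eq:sink}
 K(A)\cap Z=\emptyset .
\end{equation}
We also have $m_I\in\fp$ for $I=[n+1]\setminus K(A)$. Hence some edge $e$ joins a
vertex $i\in Z$ to $K(A)$.

The boundary of $A\cup e$ consists of $\pm A$ and of the singular sets
$A'=(A\cup e)\setminus a$ with $a\in A$. By~\eqref{eq:sink} for $A'$, we have
$i\notin K(A')$. So $a$ lies on the path in the forest $A$ from the sink to the
end of $e$ in $K(A)$, and $K(A')\subsetneq K(A)$. By induction on $|K(A)|$, the
set $A$ lies in the image of the boundary map.
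\end{proof}

We can now state our main result. Its second part is the theorem of
Dochtermann and Sanyal.

\begin{thm}\label{thm:main}
In both of the following cases $F_X\cong R(-\rho(X))^{\mu_X}$ for every flat $X$.
\begin{enumerate}
\item Let $\A$ be any arrangement over a field of characteristic zero or at least
$|E|$. For the power labeling, $\F$ is the minimal graded free resolution of
$R/J_\A$.
\item Let $\A=\A_G$ over any field. For the monomial labeling, $\F$ is the
cellular complex of $\B_G$ with the labels $m_C$, and it is the minimal graded
free resolution of $R/M_G$.
\end{enumerate}
\end{thm}

\begin{proof}
Combine Theorem~\ref{thm:criterion} with Propositions~\ref{prop:power}
and~\ref{prop:monomial}. In the second case the chains $m_C[C]$ are $\mu_X$
independent elements of degree $\rho(X)$ in $F_X$, so they form a basis of it.
\end{proof}

\begin{cor}\label{cor:betti}
Under the hypothesis of Theorem~\ref{thm:main}{\rm(1)},
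\[
 \beta_{i,j}(R/J_\A)\ =\ \sum_{\dim X=i,\ \rho(X)=j}|\mu(0,X)| .
\]
In particular the graded Betti numbers depend only on the matroid of $\A$, and
the socle of $R/J_\A$ is concentrated in degree $|E|-n$.
\end{cor}

\begin{proof}
The formula is read off from $\F$. The last module of $\F$ is
$R(-|E|)^{\mu_V}$, and it determines the socle.
\end{proof}

For graphs we obtain the conjecture of Postnikov and Shapiro.

\begin{cor}\label{cor:PS}
Let $G$ be a connected graph and let $\K$ have characteristic zero or at least
$|E|$. Then $\beta_{i,j}(R/J_G)=\beta_{i,j}(R/M_G)$ for all $i$ and $j$. This
number counts the acyclic orientations of the contractions $G/X$ with $i+1$
vertices and $j$ edges in which the block of $n+1$ is the only sink.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:bonds}, Theorem~\ref{thm:main} and
Proposition~\ref{prop:cells}, both numbers count the $(i-1)$-cells of $\B_G$
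whose span $X$ has $\rho(X)=j$. These correspond to the stated orientations
by~\cite[Prop.~6.1]{DS}.
\end{proof}

The cells of $\B_G$ also index a distinguished basis of the resolution.

\begin{cor}\label{cor:basis}
Let $\K$ have characteristic zero or greater than $|E|$, and consider the power
labeling. Then $D_X=\prod_{e\in E_X}D_e$ maps the degree $\rho(X)$ part of $F_X$
isomorphically onto $\Lambda_X$, with inverse $\gamma_B\mapsto T_B^{E_X}$. For a
graph $G$, the chains $D_X^{-1}[C]$, where $C$ is a cell of $\B_G$ and $X$ is its
span, form a basis of the minimal free resolution of $R/J_G$.
\end{cor}

\begin{proof}
Every basis $B$ meets $E_L$ for every line $L\subseteq X$. So Lemma~\ref{lem:T}
gives $T_B^{E_X}\in F_X$ and $D_XT_B^{E_X}=\gamma_B$. Thus $D_X$ is a surjection
between two spaces of dimension $\mu_X$.
\end{proof}

\begin{example}
For the running example in characteristic zero, both resolutions have the form
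\[
 R\ \leftarrow\ R(-2)^3\oplus R(-3)^3\ \leftarrow\ R(-3)^2\oplus R(-4)^6\
 \leftarrow\ R(-5)^3\ \leftarrow\ 0 .
\]
The summand $R(-3)^2$ belongs to the flat $X$ spanned by $x=x_1+x_2$ and
$y=x_3$. Its flags correspond to the lines spanned by $x$, $y$ and $x+y$. In
this order,
\begin{align*}
 6\,T^{E_X}_{(14,34)}&=\bigl(x^2(x+3y),\ y^2(3x+y),\ -(x+y)^3\bigr),\\
 6\,T^{E_X}_{(14,23)}&=\bigl(-x^3,\ y^2(3x+2y),\ (x+y)^2(x-2y)\bigr).
\end{align*}
The entries of each chain sum to zero. These are the two linear syzygies among
the quadrics of $J_G$.
\end{example}

\subsection{Sharpness}\label{sec:sharp}

We first show that the bound on the characteristic is best possible.

\begin{example}
Let $\K$ have characteristic $p$, and let $G$ be the triangle in which the edge
$12$ has multiplicity $p-1$. Then $|E|=p+1$, and
$M_G=\langle x_1^p,x_2^p,x_1x_2\rangle$ has three minimal generators. But
$J_G=\langle x_1^p,x_2^p,(x_1+x_2)^2\rangle$ needs only two, because
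$x_2^p=(x_1+x_2)^p-x_1^p$.
\end{example}

The general conjecture in~\cite[Sect.~6]{PS} says that a deformation of a
monotone monomial ideal has the same graded Betti numbers whenever its quotient
has the same dimension over $\K$. By~\cite[Lemma~5.1]{PS}, in characteristic
zero one obtains a deformation of $M_G$ by replacing each $m_I$ with
$(\sum_{i\in I}\alpha_{I,i}x_i)^{\delta(I)}$, for any nonzero scalars
$\alpha_{I,i}$. The conjecture already fails for these.

\begin{example}
In the running example put $a=x_1+x_2$, $b=x_3$ and $c=x_1+2x_2+x_3$. Let $J'$ be
generated by $c^2$ and the $p_I$ with $I\ne\{1,2,3\}$. Its quadratic generators
are $a^2,b^2,c^2$, and modulo these $x_2^3=(c-a-b)^3\equiv6abc$. The ideal
$\langle a^2,b^2,c^2,abc\rangle$ contains all cubics, so it equals $J'$. Thus
$R/J'$ and $R/M_G$ both have Hilbert function $(1,3,3)$, while $J'$ has four
minimal generators and $M_G$ has six.
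\end{example}

Raising the exponents by one leads to the \emph{external} zonotopal algebra. Its
Hilbert series is still a matroid invariant~\cite{AP,HR}, but there is no
analogue of Corollary~\ref{cor:betti}.

\begin{example}
In characteristic zero, the inverse system of the external algebra is spanned by
all products $\ell_P$ with $P\subseteq E$; see~\cite{AP,HR}. Take six forms on
$\K^3$, any three of which are independent. The fifteen products
$\ell_{E\setminus\{e,f\}}$ are a basis of the quartics. A socle element of
degree four is a functional $\lambda$ on the quartics that kills all first
derivatives of the quintics $\ell_{E\setminus e}$. With
$\lambda_{ef}=\lambda(\ell_{E\setminus\{e,f\}})$, this says that
$\sum_{f\ne e}\lambda_{ef}\ell_f=0$ for all $e$. So $\lambda$ is a symmetric
matrix with zero diagonal whose rows are linear relations among the forms. Such
matrices are the quadrics through the six points of the Gale dual
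configuration. Hence $\beta_{3,7}$ is $1$ if these points lie on a conic and $0$
otherwise, although the matroid is uniform in both cases.
\end{example}

Finally, $M_G$ is also defined for a directed graph $G$, where $d_I(i)$ counts
the arcs from $i$ to vertices outside $I$. These ideals are monotone, and
Dochtermann and Sanyal asked whether a construction like $\B_G$ resolves all
monotone monomial ideals~\cite[Sect.~7.2]{DS}.

\begin{prop}\label{prop:directed}
There is a directed graph $G$ for which the multigraded Betti numbers of $M_G$
depend on the field. Over $\mathbb{F}_2$ this ideal has no minimal cellular
resolution.
\end{prop}

\begin{proof}
Let $\Delta$ be a triangulation of the real projective plane with vertex set $W$,
and let $\Sigma$ be its set of minimal nonfaces. The vertices of $G$ are the
elements of $W$ and of $\Sigma$, one further vertex $c$, and the sink. For each
$N\in\Sigma$ there is an arc $c\to N$, and an arc $N\to w$ for every $w\in N$.
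Each $w\in W$ has two arcs to $c$ and one to the sink. Define a multidegree
$\sigma$ by $\sigma_N=|N|$, $\sigma_w=1$ and $\sigma_c=0$.

Suppose that $m_I$ divides $x^\sigma$. If $I$ meets $W$ then $c\in I$, and if
$c\in I$ then $\Sigma\subseteq I$. So either $I\subseteq\Sigma$ and
$m_I=\prod_{N\in I}x_N^{|N|}$, or $I=\Sigma\cup\{c\}\cup W'$ with $W'\subseteq W$
and
\[
 m_I\ =\ \prod_{N\in\Sigma}x_N^{|N\setminus W'|}\prod_{w\in W'}x_w .
\]
Consider the upper Koszul complex
$K^\sigma=\{\tau\subseteq\Sigma\cup W:x^{\sigma-\tau}\in M_G\}$. It contains
every $\tau\not\supseteq\Sigma$. For $\tau'\subseteq W$, it contains
$\Sigma\cup\tau'$ if and only if $W\setminus\tau'$ meets every $N\in\Sigma$,
that is, if and only if $\tau'\in\Delta$. The relative chain complex of
$(2^{\Sigma\cup W},K^\sigma)$ is therefore that of $(2^W,\Delta)$, shifted by
$|\Sigma|$. By~\cite[Thm.~1.34]{MilStu},
\[
 \beta_{i,\sigma}(R/M_G)\ =\ \dim\widetilde H_{i-2}(K^\sigma;\K)\ =\
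 \dim\widetilde H_{i-2-|\Sigma|}(\Delta;\K),
\]
and these numbers differ for $\K=\mathbb{F}_2$ and $\K=\mathbb{Q}$.

A finite cell complex that is acyclic over $\mathbb{F}_2$ is acyclic over
$\mathbb{Q}$. By the acyclicity criterion~\cite[Prop.~4.5]{MilStu}, a labeled
complex supporting a minimal resolution over $\mathbb{F}_2$ would also support
one over $\mathbb{Q}$, and the Betti numbers would agree.
\end{proof}

\section{Further questions}

\subsection{Small characteristic}
The proof of (B) for the power labeling works over every field. So for a given
graph and a prime $p<|E|$, Theorem~\ref{thm:criterion} shows that~\eqref{eq:res}
holds for all flats in characteristic $p$ exactly when (A) does. Can these
primes be read off from the graph?

\subsection{The matrices of the differential}
In the basis of Corollary~\ref{cor:basis} the differential is the restriction of
the cellular boundary map, but we have no closed formula for its entries. Unlike
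in the monomial case, they can be nonzero for cells that are not incident. It
would be interesting to express them in terms of acyclic orientations.

\end{document}
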